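\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dom}{dom}
\newcommand{\op}{\mathcal{L}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VLN}{\mathcal{V}_{N,L}}

\begin{document}

\title{Elementary counterexamples to the Sobolev algebra property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulhon and Rogers showed that the Sobolev spaces $W^{\alpha,p}\cap L^\infty$ of a strongly local Laplacian can fail to be algebras whenever $1<\alpha<2$ and $\alpha p>2$. We give a short proof that uses no kernel estimates. One operator on an interval and one explicit function serve for all $0<\alpha<2$ with $\alpha p>2$. The method also applies to the original fractal examples.
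\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact metric space with a finite Borel measure $\mu$, and let $\op$ be a non-negative self-adjoint operator on $L^2(\mu)$. We assume that $\op$ is Markovian, so that $e^{-t\op}$ contracts every $L^q$ norm, $1\leq q\leq\infty$. For $0<\alpha<2$ and $1<p\leq\infty$ the associated Sobolev spaces are
\[
 W_\op^{\alpha,p}=\{v\in L^p:\op^{\alpha/2}v\in L^p\},\qquad
 \dot W_\op^{\alpha,p}=\{v\in L^p_{\mathrm{loc}}:\op^{\alpha/2}v\in L^p\}.
\]
As usual, $\op^{\alpha/2}$ is defined on $L^2$ by the spectral theorem, and for $p<2$ one takes its closure in $L^p$. Since $X$ is compact, the two spaces contain the same functions. The Sobolev algebra problem is to decide whether their bounded elements are closed under multiplication.

For the Laplacian on $\mathbb R^n$ and $1<p<\infty$ the corresponding question has a positive answer, by work of Strichartz~\cite{Strich}, Kato and Ponce~\cite{KP}, and Gulisashvili and Kon~\cite{GK}. Positive results on Lie groups, manifolds and Dirichlet spaces, under geometric or heat kernel hypotheses, may be found in~\cite{CRT,BCF,BF}. In the other direction, Ben-Bassat, Strichartz and Teplyaev~\cite{BST} found that on the Sierpinski gasket the square of a non-constant function in the domain of the Laplacian never lies in that domain. Coulhon and Rogers carried this phenomenon over to fractional orders.

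\begin{theorem}[{\cite[Theorem 1.3]{CR}}]\label{thm:CR}
Let $1<\alpha<2$, $1<p\leq\infty$ and $\alpha p>2$. Then some compact metric space with an Ahlfors regular measure carries a densely defined, self-adjoint, Markovian, strongly local Laplacian $\op$ for which $W^{\alpha,p}_\op$ and $\dot W^{\alpha,p}_\op\cap L^\infty$ both fail to be algebras.
\end{theorem}

Our sign convention is that of the proofs in~\cite{CR}: $\op$ is non-negative, and the non-positive Laplacian is $-\op$. The spaces used there are Vicsek sets, chosen according to $\alpha$ and $p$. The proof passes from sub-Gaussian heat kernel bounds to estimates for the resolvent and Riesz kernels, their normal derivatives and their discrete differences. It then shows that a Sobolev function all of whose normal derivatives vanish is zero. We know of no other proof in the literature.

The purpose of this note is to prove the following stronger statement using only the spectral theorem and one-variable calculus.

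\begin{theorem}\label{thm:main}
Give $X=[-1,1]$ the Euclidean metric and Lebesgue measure, and let
\[
 \op v=-(av')',\qquad a(x)=|x|\log^2\frac{e}{|x|},
\]
be the operator of the form~\eqref{eqn:form} below. It is densely defined, non-negative, self-adjoint, Markovian and strongly local. There is a continuous function $u$ on $X$ such that
\[
 u\in W^{\alpha,p}_\op\quad\text{and}\quad u^2\notin W^{\alpha,p}_\op
\]
for all $0<\alpha<2$ and $1<p\leq\infty$ with $\alpha p>2$. For these indices, therefore, neither $W^{\alpha,p}_\op$ nor $\dot W^{\alpha,p}_\op\cap L^\infty$ is an algebra.
\end{theorem}

Lebesgue measure is Ahlfors regular, so this contains Theorem~\ref{thm:CR}. The underlying obstruction is the one discovered in~\cite{BST} and used in~\cite{CR}: a function with non-zero flux at a point grows like the resistance from that point, and its square is then too large to be regular. What we change is the way this is detected. We pair $\op(u^2)$ with a rescaled test function and move the fractional power onto the test function, where the classical moment inequality controls it. No pointwise information about general Sobolev functions is needed.

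Section~\ref{sec:background} constructs the operator and recalls the proof of the moment inequality. Section~\ref{sec:local} tests Sobolev functions against small bumps, and Section~\ref{sec:failure} completes the proof of Theorem~\ref{thm:main}, and so of Theorem~\ref{thm:CR}. Section~\ref{sec:fractals} is a supplement. It shows that the same method proves Theorem~\ref{thm:CR} for the very spaces and operators used in~\cite{CR}.

\section{A Laplacian on the interval and an estimate for fractional powers}\label{sec:background}

Functions are real-valued and $\langle v,w\rangle=\int vw\,d\mu$. We put $s=\alpha/2\in(0,1)$ and write
\[
 \DD=\{\phi\in\dom(\op):\phi,\op\phi\in L^\infty\}.
\]

The coefficient $a$ of Theorem~\ref{thm:main} is bounded, and is smooth and positive away from $0$. On $(0,1]$ the function $1/a$ is the derivative of $1/\log(e/x)$, so $\int_{-1}^1dx/a=2$. Define
\begin{equation}\label{eqn:form}
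 \DF(v,w)=\int_{-1}^1av'w'\,dx,\qquad
 \FF=\{v\text{ absolutely continuous on }[-1,1]:\DF(v,v)<\infty\}.
\end{equation}
This is a regular, strongly local Dirichlet form. Indeed, the Cauchy--Schwarz inequality gives $\|v'\|_1^2\leq2\DF(v,v)$. Thus a sequence that is Cauchy for $\DF+\|\cdot\|_2^2$ converges uniformly while its derivatives converge in $L^2(a\,dx)\subset L^1$, and the form is closed. The space $C^1[-1,1]$ is dense in $C[-1,1]$, and it is dense in $\FF$ because continuous functions are dense in $L^2(a\,dx)$; this is regularity. Truncating $v$ does not increase $|v'|$, which gives the Markov property. Finally, $\DF(v,w)=0$ if $v$ is constant near the support of $w$, which is strong locality.

The operator $\op$ of this form therefore has the properties listed in Theorem~\ref{thm:main}; see~\cite[Chapter 1]{FOT} for the correspondence between forms and operators. If $v\in\FF$ and $av'=b$ a.e.\ for some $b\in C_c^\infty(-1,1)$, then $\DF(v,w)=-\langle b',w\rangle$ for every $w\in\FF$, and so
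\begin{equation}\label{eqn:generator}
 v\in\DD,\qquad \op v=-b'.
\end{equation}

The next lemma is the moment inequality for fractional powers (see, for example, \cite[Section 2.6]{Pazy}). It and its corollary hold for every $(X,\mu,\op)$ as in the first paragraph of the introduction.

\begin{lemma}\label{lem:moment}
If $\phi\in\DD$, $0<\theta<1$, $1\leq q\leq\infty$ and $t>0$, then
\[
 \|\op^\theta\phi\|_q\leq C_\theta\,t^{-\theta}\bigl(\|\phi\|_q+t\|\op\phi\|_q\bigr).
\]
\end{lemma}
\begin{proof}
By the spectral theorem,
\[
 \op^\theta\phi=\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(\phi-e^{-\tau\op}\phi)\,\frac{d\tau}{\tau^{1+\theta}},
 \qquad
 \phi-e^{-\tau\op}\phi=\int_0^\tau e^{-\sigma\op}\op\phi\,d\sigma.
\]
Since the semigroup contracts the $L^q$ norm, $\|\phi-e^{-\tau\op}\phi\|_q$ is bounded both by $\tau\|\op\phi\|_q$ and by $2\|\phi\|_q$. Use the first bound for $\tau<t$ and the second for $\tau\geq t$.
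\end{proof}

\begin{corollary}\label{cor:test}
Let $0<s<1$, $1<p\leq\infty$ and $\frac1p+\frac1q=1$. Then $\DD\subset W^{2s,p}_\op$, and for $v\in W^{2s,p}_\op$, $\phi\in\DD$ and $t>0$,
\begin{equation}\label{eqn:test}
 |\langle v,\op\phi\rangle|\leq C_{1-s}\,\|\op^sv\|_p\;t^{s-1}\bigl(\|\phi\|_q+t\|\op\phi\|_q\bigr).
\end{equation}
\end{corollary}
\begin{proof}
The lemma with $\theta=s$ shows that $\op^s$ maps $\DD$ into $L^\infty$, which gives the inclusion. If $v$ is in the $L^2$ domain of $\op^s$ then $\langle v,\op\phi\rangle=\langle\op^sv,\op^{1-s}\phi\rangle$, and~\eqref{eqn:test} follows from H\"older's inequality and the lemma with $\theta=1-s$. This covers $p\geq2$. For $p<2$ the inequality passes to the closure in $L^p$, because $\op\phi$ is bounded.
\end{proof}

\section{Sobolev functions near the degenerate point}\label{sec:local}

In this section and the next, $\op$ is the operator of Theorem~\ref{thm:main}. Fix a non-negative $\phi\in C_c^\infty(1,2)$ with integral $1$, and for $0<\delta<\frac14$ set
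\[
 \phi_\delta(x)=\phi(x/\delta),\qquad \ell=\log(e/\delta).
\]
For $x>0$ we have $a'(x)=\log^2(e/x)-2\log(e/x)$. On $[\delta,2\delta]$, which contains the support of $\phi_\delta$, we have $1\leq\log(e/x)\leq\ell$ and hence
\begin{equation}\label{eqn:abounds}
 0<a\leq2\delta\ell^2,\qquad |a'|\leq\ell^2.
\end{equation}
The letter $C$ denotes constants that do not depend on $\delta$.

\begin{proposition}\label{prop:local}
If $0<s<1$, $1<p\leq\infty$ and $v\in W^{2s,p}_\op$, then
\[
 |\langle v,\op\phi_\delta\rangle|\leq C\,\delta^{s-1/p}\ell^2\,\|\op^sv\|_p.
\]
\end{proposition}
\begin{proof}
By~\eqref{eqn:generator}, $\phi_\delta\in\DD$ and $\op\phi_\delta=-a\phi_\delta''-a'\phi_\delta'$. Thus~\eqref{eqn:abounds} gives $|\op\phi_\delta|\leq C\ell^2/\delta$. Both $\phi_\delta$ and $\op\phi_\delta$ vanish outside an interval of length $\delta$, so
\[
 \|\phi_\delta\|_q+\delta\|\op\phi_\delta\|_q\leq C\delta^{1/q}\ell^2=C\delta^{1-1/p}\ell^2.
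\]
Now take $t=\delta$ in~\eqref{eqn:test}.
\end{proof}

\section{A square that leaves the Sobolev space}\label{sec:failure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let
\[
 u(x)=\int_0^x\frac{\chi(y)}{a(y)}\,dy,
\]
so that $u(x)=1/\log(e/x)$ for $0<x\leq\frac12$. Since $1/a$ is integrable, $u\in\FF$. Moreover $au'=\chi$, so $u\in\DD$ by~\eqref{eqn:generator}. By Corollary~\ref{cor:test}, $u\in W^{2s,p}_\op$ for all $0<s<1$ and $1<p\leq\infty$.

On $(0,\frac12)$ we have $a(u^2)'=2u$, and hence $(a(u^2)')'=2/a$. Integrating by parts twice and using~\eqref{eqn:abounds},
\[
 -\langle u^2,\op\phi_\delta\rangle=\int_\delta^{2\delta}\frac{2\phi_\delta}{a}\,dx\geq\frac1{\ell^2}.
\]
If $u^2$ belonged to $W^{2s,p}_\op$, Proposition~\ref{prop:local} would therefore give
\[
 1\leq C\,\delta^{s-1/p}\log^4(e/\delta)\qquad\text{for all }0<\delta<\tfrac14.
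\]
The condition $\alpha p>2$ says that $s>1/p$, so the right side tends to $0$ with $\delta$. This is a contradiction.
\end{proof}

\begin{remark}
For $p=2$ the range is sharp, since $W^{\alpha,2}_\op\cap L^\infty$ is an algebra for every Dirichlet form when $0<\alpha\leq1$; see~\cite[Section 1.1]{BCF}. Note also that the energy measures $a(v')^2\,dx$ of our example are absolutely continuous, unlike those of the examples in~\cite{BST,CR}.
\end{remark}

\section{The fractal examples}\label{sec:fractals}

The measure in Theorem~\ref{thm:main} is Ahlfors regular for the Euclidean metric but not for the resistance metric $|\int_x^y1/a|$. The examples of~\cite{CR} are self-similar and are Ahlfors regular for the resistance metric too. Theorem~\ref{thm:CR} does not ask for this, but Corollary~\ref{cor:test} handles those examples as well, again without kernel estimates.

Let $X$ be the attractor of homotheties $F_1,\dots,F_J$, with boundary $V_0$, in one of the following cases.
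\begin{itemize}
\item The Sierpinski gasket. Here $V_0$ is the vertex set of an equilateral triangle, and the $J=3$ maps contract by $\frac12$ towards its points. Put $r=\frac35$.
\item The Vicsek set $\VLN$, with $N\geq2$ and $L\geq1$. Cut $[0,1]^N$ into $(2L+1)^N$ equal cubes. The $F_j$ map $[0,1]^N$ onto the $J=2^NL+1$ cubes centered on its main diagonals, and $V_0=\{0,1\}^N$. Put $r=(2L+1)^{-1}$.
\end{itemize}
Let $\mu$ be the self-similar probability measure with equal weights. It is Ahlfors regular, as the open set condition holds~\cite{H}. Define $D$ by $r^D=1/J$.

Let $\DF_0(v,w)=\sum_{\{x,y\}\subset V_0}(v(x)-v(y))(w(x)-w(y))$. Given $v$ on $V_0$, the minimum of $\sum_j\DF_0(v\circ F_j,v\circ F_j)$ over its extensions is $r\DF_0(v,v)$. For the gasket this is classical. For $\VLN$, note that $\DF_0(v,v)=2^N\min_c\sum_{x\in V_0}(v(x)-c)^2$ is the energy of a star. The stars of the small cubes form a tree which, apart from dead ends, consists of one chain of $2L+1$ edges from the center to each corner; this gives the factor $r$. Kigami's construction~\cite[Sections 3.1--3.4]{Kigami} now provides the standard form $(\DF,\FF)$ on $X$, with the following properties. We write $\FF_0$ for the functions in $\FF$ that vanish on $V_0$.
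\begin{enumerate}
\item[(a)] $\FF\subset C(X)$. A continuous function $v$ lies in $\FF$ if and only if every $v\circ F_j$ does, and $\DF(v,w)=r^{-1}\sum_j\DF(v\circ F_j,w\circ F_j)$.
\item[(b)] Let $\HH$, the space of harmonic functions, be the $\DF$-orthogonal complement of $\FF_0$ in $\FF$. Each function on $V_0$ has a unique harmonic extension, which is non-negative if the data are. For $v\in\FF$ and $h\in\HH$ one has $\DF(v,h)=\DF_0(v,h)$.
\item[(c)] $(\DF,\FF_0)$ is a strongly local Dirichlet form on $L^2(\mu)$. Its operator $\op$, the Dirichlet Laplacian, has a bounded inverse.
\end{enumerate}
For this operator, $W^{2s,p}_\op$ is the space written $\op^{-s}L^p$ in~\cite{CR}, where the next result is proved for $s>\frac12$.

\begin{theorem}\label{thm:fractal}
Let $0<s<1$, $1<p\leq\infty$ and $s(D+1)-\frac Dp>2$. Then the continuous function $u=\op^{-1}1$ belongs to $W^{2s,p}_\op$, and $u^2$ does not.
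\end{theorem}
\begin{proof}
We have $u\in\DD\subset W^{2s,p}_\op$, and $u\geq0$ by the Markov property. Fix $z\in V_0$ and let $F$ be the map $F_j$ that fixes $z$. For $n\geq1$ let $T_nv$ equal $v\circ F^{-n}$ on $F^n(X)$ and $0$ elsewhere, so that $\langle T_nv,w\rangle=r^{nD}\langle v,w\circ F^n\rangle$. The cell $F^n(X)$ meets $V_0$ only at $z$, and meets the other cells of level $n$ only within $F^n(V_0\setminus\{z\})$. Hence, if $v\in\FF$ vanishes on $V_0\setminus\{z\}$, property (a) gives
\begin{equation}\label{eqn:scale}
 T_nv-v\in\FF_0,\qquad \DF(T_nv,w)=r^{-n}\DF(v,w\circ F^n)\quad(w\in\FF).
\end{equation}
One such $v$ is the harmonic function $\psi$ that is $1$ at $z$ and $0$ on the rest of $V_0$. By (b), $\DF(\psi,w)=-\sum_{V_0}w$ whenever $w\in\FF$ and $w(z)=0$.

\emph{Rescaling $u$.} Put $u_n=r^{-n}u\circ F^n\geq0$. For $v$ as in~\eqref{eqn:scale}, the equation $\op u=1$ gives
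\[
 \DF(v,u_n)=\DF(T_nv,u)=\DF(v,u)+\langle T_nv-v,1\rangle=\DF(v,u)-(1-r^{nD})\langle v,1\rangle.
\]
Taking $v\in\FF_0$ shows that $u_n-r^{nD}u$ is harmonic. Taking $v=\psi$ shows that its boundary values, which are non-negative, have sum $(1-r^{nD})\langle\psi,1\rangle$. Since $\HH$ is finite-dimensional and $\langle\psi,1\rangle>0$, a subsequence of $u_n$ converges uniformly to a non-zero harmonic function $h\geq0$ with $h(z)=0$.

\emph{The function $h^2$ is not harmonic.} If $k\in\HH$ and $k(z)=0$, then $\DF(T_n\psi,k)=\DF(\psi,k)$, which by~\eqref{eqn:scale} says that $\sum_{V_0}k\circ F^n=r^n\sum_{V_0}k$. Were this true of both $h$ and $h^2$, we would have
\[
 0<r^n\sum_{V_0}h^2=\sum_{V_0}(h\circ F^n)^2\leq\Bigl(\sum_{V_0}h\circ F^n\Bigr)^2=r^{2n}\Bigl(\sum_{V_0}h\Bigr)^2,
\]
which is false for large $n$.

\emph{Testing $u^2$.} Let $g$ be $h^2$ minus its $L^2$ projection onto $\HH$. Then $g$ is continuous and $\langle h^2,g\rangle=\|g\|_2^2>0$. Put $\phi=\op^{-1}g\in\FF_0$. The identity $\DF(\phi,w)=\langle g,w\rangle$ holds for all $w\in\FF=\FF_0\oplus\HH$, because both sides vanish on $\HH$. With $t=r^{n(D+1)}$, formula~\eqref{eqn:scale} then gives
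\[
 \DF(T_n\phi,w)=r^{-n}\langle g,w\circ F^n\rangle=t^{-1}\langle T_ng,w\rangle\qquad(w\in\FF).
\]
Thus $T_n\phi\in\DD$ and $\op T_n\phi=t^{-1}T_ng$. Consequently, with $\frac1q=1-\frac1p$,
\[
 \langle u^2,\op T_n\phi\rangle=t^{-1}r^{n(D+2)}\langle u_n^2,g\rangle,\qquad
 \|T_n\phi\|_q+t\|\op T_n\phi\|_q=r^{nD/q}\bigl(\|\phi\|_q+\|g\|_q\bigr).
\]
If $u^2\in W^{2s,p}_\op$, then~\eqref{eqn:test} yields, with $C$ independent of $n$,
\[
 |\langle u_n^2,g\rangle|\leq C\,r^{n(s(D+1)-D/p-2)}\longrightarrow0.
\]
But along our subsequence the left side tends to $\langle h^2,g\rangle>0$, a contradiction.
\end{proof}

\begin{remark}
The limit $h$ plays the role of a harmonic tangent to $u$ at $z$. Such tangents are studied in~\cite{Taylor}, and for Sobolev functions in~\cite{CQ}. None of that theory is used above.
\end{remark}

It remains to choose the dimension, which we do as in~\cite{CR}.

\begin{corollary}
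Let $0<\alpha<2$, $1<p\leq\infty$ and $\alpha p>2$, and fix $L\geq1$. For all large $N$, neither $W^{\alpha,p}_\op$ nor $\dot W^{\alpha,p}_\op\cap L^\infty$ is an algebra on $\VLN$.
\end{corollary}
\begin{proof}
As $N\to\infty$ we have $D=\log(2^NL+1)/\log(2L+1)\to\infty$. Since $s>\frac1p$, the quantity $s(D+1)-\frac Dp=s+D(s-\frac1p)$ eventually exceeds $2$, and Theorem~\ref{thm:fractal} applies.
\end{proof}

\end{document}
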